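\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{propA}{Proposition A.1}
\DeclareMathOperator{\Spec}{Spec}

\title{Partial fractions and Galois covers of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $k$ be a field and $G$ a finite group. The regular inverse Galois problem asks for a geometrically connected Galois cover of ${\bf P}^1_k$ with group $G$. Harbater \cite{Ha} constructed such covers over complete valued fields, and Pop \cite{Po} over all large fields. Colliot-Th\'el\`ene \cite{CT} then discovered that, in characteristic zero, one fibre of the cover can be prescribed at will. This note gives a short, direct proof of his theorem.

A field $k$ is called \emph{large}, or \emph{ample}, if $Y(k((s)))\neq\emptyset$ implies $Y(k)\neq\emptyset$ for every $k$-variety $Y$. Equivalent conditions are listed in \cite[Prop.~1.1]{Po}. Large fields are infinite; the fields ${\bf Q}_p$ and ${\bf R}$ are examples.

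\begin{theorem}[Colliot-Th\'el\`ene]
Let $k$ be a large field of characteristic zero, $G$ a finite group and $\mathcal E=\Spec(K)$ any $G$-torsor over $k$. There are an open set $U\subset{\bf A}^1_k$, a point $O\in U(k)$ and a $G$-torsor $V\to U$ such that:
\begin{itemize}
\item[(i)] the $G$-torsors $V_O$ and $\mathcal E$ are isomorphic;
\item[(ii)] the smooth curve $V$ is geometrically connected over $k$.
\end{itemize}
\end{theorem}

The torsor $\mathcal E$ is not assumed connected. The trivial torsor gives the theorem of Harbater and Pop in characteristic zero.

Several proofs are known. The original one combines the Riemann existence theorem, resolution of singularities and the smoothing of combs of rational curves. Koll\'ar \cite{Ko} developed this approach into a Lefschetz theorem for rationally connected varieties. Moret-Bailly \cite{MB} removed the hypothesis on the characteristic by formal patching, and Haran and Jarden \cite{HJ2} did so by algebraic patching. The last proof is the most elementary one that we know of. It rests on the theory built in \cite{HV} and \cite{HJ1}: rings of convergent series, Weierstrass preparation, intersections of fraction fields, Cartan factorization over these fields, a patching theorem, and group actions on patching data.

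The proof below uses none of this theory. We construct a single vector $f$ of formal series in $s$, whose coefficients are rational functions of $t$. Each coefficient is specified by its polar parts and its value at $t=\infty$, so $f$ exists and is unique by the partial fraction decomposition. Uniqueness takes care of the descent to $k$, and the value at $\infty$ gives the fibre $\mathcal E$. The main observation is that a $G$-invariant polynomial in $f$ has poles of bounded order, and is therefore a rational function of $t$. This replaces both Weierstrass preparation and the theorems of GAGA type. Beyond basic facts on fields, torsors and quotients by finite groups, we quote only the constructibility of geometric connectedness, for the usual passage from $k((s))$ to $k$.

Several ingredients are borrowed. The use of a quotient variety to parametrize torsors goes back to E.~Noether; we take it, and the final specialization, from \cite{CT}. Assembling $G$ from cyclic covers with nearby branch points is Harbater's idea. Placing the cyclic pieces along free Galois orbits is a device found in \cite{Po}, \cite{HJ1} and \cite{HJ2}. The recursion in our Lemma is the elementary successive approximation that underlies the factorization lemmas of \cite{HV} and \cite{HH}, applied to one vector. Finally, the overall plan is a formal counterpart of the classical way of obtaining algebraic functions from a Riemann--Hilbert problem and Liouville's theorem.

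Section 1 contains the whole proof. Section 2 records what it gives over a field that need not be large, and the appendix adapts it to positive characteristic.

\section{Proof of Theorem 1}

Groups act on the left, and $n$ denotes the order of $G$. Until step (6), $k$ may be any field of characteristic zero.

\medskip
(1) \emph{The quotient variety.}
Let $W={\bf A}^n_k$, with coordinates $x_g$ indexed by $G$, and let $G$ act by $(hw)_g=w_{h^{-1}g}$. We thus regard $G$ as a subgroup of ${\rm GL}_n(k)$. The $k$-algebra $A=k[W]^G$ is finitely generated. Put $X=\Spec(A)$ and let $\pi:W\to X$ be the quotient map. Let $W^\circ\subset W$ and $X^\circ\subset X$ be the open sets where the invariant $\prod_{g\neq h}(x_g-x_h)$ does not vanish. The action on $W^\circ$ is free, so $W^\circ\to X^\circ$ is a $G$-torsor.

Since $k$ is infinite, the \'etale algebra $K$ is generated by one element $\xi$, which separates the geometric points of $\mathcal E$. Hence $e\mapsto(\xi(g^{-1}e))_{g\in G}$ is an equivariant $k$-morphism $\mathcal E\to W^\circ$. It identifies $\mathcal E$ with the fibre $\pi^{-1}(P)$ over a point $P\in X^\circ(k)$.

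Choose a finite Galois extension $L/k$, with group $\Gamma$, which contains a primitive $n$-th root of unity $\zeta$ and over which $\pi^{-1}(P)$ has a point $\theta\in L^n$. For each $\gamma\in\Gamma$ there is a unique $c_\gamma\in G$ with
\[
c_\gamma\,\gamma(\theta)=\theta. \tag{1.1}
\]
The actions of $G$ and $\Gamma$ on $L^n$ commute, so $c_{\gamma\delta}=c_\gamma c_\delta$.

\medskip
(2) \emph{Local data.}
Call an $n\times n$ matrix $M(T)$ over $L[T]$ \emph{admissible} if
\[
M(1)=1,\qquad M(TT')=M(T)M(T'),\qquad M(\eta)\in G\ \text{ whenever }\eta^n=1 .
\]
Every $g\in G$ equals $M(\zeta)$ for some admissible $M$: diagonalize $g$ over $L$, and replace each eigenvalue $\zeta^j$, $0\le j<n$, by $T^j$. If $M$ is admissible, so is $c_\gamma\gamma(M)c_\gamma^{-1}$, because $\gamma(M)(\eta)=\gamma(M(\gamma^{-1}\eta))$ and $\gamma$ fixes the matrices in $G$.

For each $g\in G$ choose a primitive element $a_g$ of $L/k$, in such a way that no two are conjugate; suitable translates of one primitive element by elements of $k$ will do. The elements $\gamma(a_g)$, for $\gamma\in\Gamma$ and $g\in G$, are then distinct. Let $S\subset L$ be the set they form. Choose an admissible $M_{a_g}$ with $M_{a_g}(\zeta)=g$, and put $M_{\gamma(a_g)}=c_\gamma\gamma(M_{a_g})c_\gamma^{-1}$. We obtain admissible matrices $M_a$, $a\in S$, such that
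\begin{gather*}
M_{\gamma(a)}=c_\gamma\,\gamma(M_a)\,c_\gamma^{-1}\qquad(\gamma\in\Gamma,\ a\in S), \tag{2.1}\\
G=\{M_a(\zeta):a\in S\}. \tag{2.2}
\end{gather*}

All computations will take place in the field $\Omega=L(t)((s))$. The group $\Gamma$ acts on it coefficientwise, fixing $t$ and $s$. For $a\in S$, let $\mathcal O_a\subset L(t)$ be the ring of functions with no pole at $a$, and consider the binomial series
\[
u_a=\Bigl(1+\frac{s}{t-a}\Bigr)^{1/n}\in 1+sL(t)[[s]] .
\]
We have $\gamma(u_a)=u_{\gamma(a)}$ and $M_a(u_a)\equiv1 \pmod s$.

\medskip
(3) \emph{The vector $f$.}
Let $R=L[\,1/(t-a):a\in S\,]$ be the ring of rational functions on ${\bf P}^1_L$ with no pole outside $S$. Evaluating each coefficient at $t=\infty$ gives a ring homomorphism $R[[s]]\to L[[s]]$.

\begin{lemma}
There is exactly one $f\in R[[s]]^n$ such that $f(\infty)=\theta$ and, for every $a\in S$,
\[
f=M_a(u_a)\,h_a\quad\text{with}\quad h_a\in\mathcal O_a[[s]]^n. \tag{3.1}
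\]
\end{lemma}

\begin{proof}
Write $f=\sum_{m\ge0}f_ms^m$ and $M_a(u_a)^{-1}=1+\sum_{i\ge1}N_{a,i}s^i$, where the matrices $N_{a,i}$ have entries in $L(t)$. Condition (3.1) says that, for all $m$, the vector
\[
f_m+\sum_{i=1}^m N_{a,i}f_{m-i}
\]
has no pole at $a$. Once $f_0,\dots,f_{m-1}$ are known, this prescribes the polar part of $f_m$ at each $a\in S$. The other condition prescribes $f_m(\infty)$, which is $\theta$ for $m=0$ and $0$ otherwise. By the partial fraction decomposition, exactly one $f_m\in R^n$ has these polar parts and this value at $\infty$.
\end{proof}

Let $\gamma\in\Gamma$. The vector $c_\gamma\gamma(f)\in R[[s]]^n$ has value $\theta$ at $\infty$, by (1.1). By (2.1), it equals $M_{\gamma(a)}(u_{\gamma(a)})\,c_\gamma\gamma(h_a)$ for every $a\in S$, and $c_\gamma\gamma(h_a)$ lies in $\mathcal O_{\gamma(a)}[[s]]^n$. Uniqueness therefore gives
\[
c_\gamma\,\gamma(f)=f. \tag{3.2}
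\]

\medskip
(4) \emph{The invariants of $f$ are rational in $t$.}
The ring $R^\Gamma=R\cap k(t)$ is the coordinate ring of the affine open set $C\subset{\bf P}^1_k$ obtained by removing the image of $S$. Note that $\infty\in C(k)$. We view $R^\Gamma\otimes_k k[[s]]$ as the subring of $R^\Gamma[[s]]$ formed by the series whose coefficients span a finite-dimensional $k$-vector space. We claim that
\[
\Phi(f)\in R^\Gamma\otimes_k k[[s]]\qquad\text{for every }\Phi\in A. \tag{4.1}
\]

Indeed, by (3.2) we have $\gamma(\Phi(f))=\Phi(c_\gamma^{-1}f)=\Phi(f)$, so $\Phi(f)\in R^\Gamma[[s]]$. For $a\in S$, consider the polynomial
\[
q_a(T)=\Phi(M_a(T)h_a)\in\mathcal O_a[[s]][T].
\]
Since $M_a(\zeta T)=M_a(\zeta)M_a(T)$ and $M_a(\zeta)\in G$, we have $q_a(\zeta T)=q_a(T)$. So $q_a$ is a polynomial in $T^n$, say of degree at most $d$ in $T^n$ for all $a\in S$. Consequently $\Phi(f)=q_a(u_a)$ is a polynomial of degree at most $d$ in $1+s/(t-a)$, with coefficients in $\mathcal O_a[[s]]$, and
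\[
(t-a)^d\,\Phi(f)\in\mathcal O_a[[s]].
\]
Thus all coefficients of the series $\Phi(f)$ have poles of order at most $d$ at the points of $S$, and no other poles. Such functions form a finite-dimensional $k$-vector space. This proves (4.1).

As $A$ is finitely generated, the homomorphism $\Phi\mapsto\Phi(f)$ takes its values in $R^\Gamma\otimes_kB$ for some finitely generated $k$-subalgebra $B$ of $k[[s]]$. Put $Y=\Spec(B)$, an integral $k$-variety. We have obtained a $k$-morphism
\[
\rho:C\times_kY\longrightarrow X .
\]
Since $\Phi(f)(\infty)=\Phi(\theta)=\Phi(P)$, its restriction to $\infty\times Y$ is the constant map with value $P$. Let $\mathcal U=\rho^{-1}(X^\circ)$ and let $\mathcal V\to\mathcal U$ be the pull-back of $W^\circ\to X^\circ$. By (1):

\smallskip
(4.2) \emph{The open set $\mathcal U$ contains $\infty\times Y$, and the $G$-torsor $\mathcal V\to\mathcal U$ restricts to $\mathcal E\times_kY$ over $\infty\times Y$.}

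\medskip
(5) \emph{The generic fibre of $\mathcal V\to Y$ is geometrically connected.}
It suffices to prove this after extending scalars from $k(Y)$ to the field $F=L((s))\subset\Omega$. We then have a $G$-torsor $\mathcal V_F\to\mathcal U_F$ over an open set of ${\bf P}^1_F$. The coordinates of $f$ are distinct, since those of $\theta$ are. So, by the definition of $\rho$, the pair $(t,f)$ is an $\Omega$-point of the $F$-scheme $\mathcal V_F$. Let $Z$ be the connected component on which it lies.

Fix $a\in S$ and let $D_a\subset\Omega$ be the fraction field of $\mathcal O_a[[s]]$. It contains $F$ and $t$. The quotient of the noetherian domain $\mathcal O_a[[s]]$ by $t-a$ is $L[[s]]$. Hence $t-a$ is a prime element, and it does not divide $t-a+s$. For the $(t-a)$-adic valuation of $D_a$, the element
\[
u_a^{-n}=\frac{t-a}{t-a+s}
\]
is therefore a uniformizer. By Eisenstein's criterion $[D_a(u_a):D_a]=n$, so there is a $D_a$-automorphism $\tau$ of $D_a(u_a)$ with $\tau(u_a)=\zeta u_a$. By (3.1), the coordinates of $f$ lie in $D_a(u_a)$, and
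\[
\tau(f)=M_a(\zeta u_a)h_a=M_a(\zeta)f .
\]
The points $(t,f)$ and $(t,M_a(\zeta)f)$ are thus conjugate over $F$, and have the same image in the scheme $\mathcal V_F$. It follows that $M_a(\zeta)$ maps $Z$ to itself.

By (2.2), all of $G$ preserves $Z$. But $G$ permutes the components of $\mathcal V_F$ transitively, because $\mathcal U_F$ is connected. So $\mathcal V_F$ is connected. It has the $F$-rational point $(\infty,\theta)$, hence it is geometrically connected.

\medskip
(6) \emph{Specialization.}
For a morphism of finite type between noetherian schemes, the points of the base with geometrically connected fibre form a constructible set \cite[(9.7.7)]{EGA}. By (5), we may thus replace $Y$ by a dense open subset and assume that all fibres of $\mathcal V\to Y$ are geometrically connected. The inclusion $k(Y)\subset k((s))$ still defines a $k((s))$-point of $Y$.

Now suppose that $k$ is large. Then there is a point $y\in Y(k)$. The $G$-torsor $\mathcal V_y\to\mathcal U_y\subset{\bf P}^1_k$ has a smooth, geometrically connected total space, and by (4.2) its fibre at $\infty$ is $\mathcal E$. Both properties persist over $U=\mathcal U_y\setminus\{t=0\}$. The coordinate $1/t$ makes $U$ an open subset of ${\bf A}^1_k$, and we take for $O$ the point $t=\infty$. This proves Theorem 1. \qed

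\section{Corollaries}

Largeness was used only in the last paragraph. Without it, the argument gives the following version of \cite[Thm.~2]{CT}.

\begin{theorem}
Let $k$ be any field of characteristic zero, $G$ a finite group and $\mathcal E$ a $G$-torsor over $k$. There are a smooth, geometrically integral $k$-variety $Y$ whose function field embeds in $k((s))$ over $k$, an open neighbourhood $\mathcal U$ of $\infty\times Y$ in ${\bf P}^1\times_kY$, and a $G$-torsor $\mathcal V\to\mathcal U$, such that $\mathcal V$ restricts to $\mathcal E\times_kY$ over $\infty\times Y$ and all fibres of $\mathcal V\to Y$ are geometrically connected.
\end{theorem}

\begin{proof}
Take the family obtained in the first paragraph of (6), and restrict it to the smooth locus of $Y$. The variety $Y$ is geometrically integral because $k$ is algebraically closed in $k((s))$.
\end{proof}

\noindent\emph{Remarks.}
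(1) The conclusion of Theorem 1 holds for $\mathcal E\times_kk'$ over every extension $k'$ of $k$ with $Y(k')\neq\emptyset$. In particular, one family serves for all large fields containing $k$.

(2) In \cite[Thm.~2]{CT} the base is a curve whose smooth compactification has a rational point. One can reach this form as is done there. By the valuative criterion, a smooth projective compactification of $Y$ has a $k$-point, and one restricts the family to an integral curve which passes smoothly through that point and meets $Y$.

\section*{Appendix}

Only the local data of step (2) depend on the characteristic. Changing them gives the extension of Theorem 1 due to Moret-Bailly \cite{MB} and to Haran and Jarden \cite{HJ2}.

\begin{propA}
Theorem 1 also holds for large fields of characteristic $p>0$.
\end{propA}

\begin{proof}
Keep step (1), now asking that $L$ contain all $n$-th roots of unity. Call a matrix $H\in{\rm GL}_n(L[[z]])$ a \emph{model} for $g\in G$ if:
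\begin{itemize}
\item[(a)] $H(0)=1$, and the entries of $H$ are integral over $L[z]$;
\item[(b)] these entries lie in a cyclic extension $N\subset L((z))$ of $L(z)$, totally ramified at $z=\infty$, and $\tau(H)=gH$ for a generator $\tau$ of ${\rm Gal}(N/L(z))$.
\end{itemize}
(In Section 1 this part was played by $M((1+z)^{1/n})$.)

The group $G$ is generated by the elements $g$ whose order $m$ is prime to $p$ or a power of $p$. We construct a model for each of them. First, there is a cyclic extension $N/L(z)$ of degree $m$, totally ramified at $\infty$ and totally split at $0$. For $m$ prime to $p$, adjoin $(1+z)^{1/m}$. For $m=p^r>1$, recall from Artin--Schreier--Witt theory \cite{Wi} that the endomorphism ${\rm Frob}-1$ of the group of Witt vectors of length $r$ is a ${\bf Z}/p^r$-torsor. Pull it back along $z\mapsto(z,0,\dots,0)$. The resulting torsor is trivial at $z=0$, and its quotient of degree $p$ is $y^p-y=z$. So the inertia group at $\infty$ surjects onto ${\bf Z}/p$, and is all of ${\bf Z}/p^r$. This gives $N$.

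Embed $N$ in $L((z))$ by a place above $0$, and let $\tau$ generate its Galois group. By the Chinese remainder theorem there is $w\in N$, integral over $L[z]$, with $w(0)=1$ and $(\tau^iw)(0)=0$ for $0<i<m$. Then $H=\sum_{i=0}^{m-1}\tau^i(w)\,g^{-i}$ is a model for $g$.

If $H$ is a model for $g$, then $c_\gamma\gamma(H)c_\gamma^{-1}$ is a model for $c_\gamma gc_\gamma^{-1}$, with field $\gamma(N)$ and generator $\gamma\tau\gamma^{-1}$. As in (2), we obtain a nonempty finite $\Gamma$-stable set $S\subset L$ and models $H_a$ for elements $g_a$, $a\in S$, such that $H_{\gamma(a)}=c_\gamma\gamma(H_a)c_\gamma^{-1}$ and the $g_a$ generate $G$. Replace $M_a(u_a)$ throughout by $H_a(s/(t-a))$. Step (3) is unchanged.

In step (4), regard $\Phi(H_a(z)x)$ as a polynomial in the variables $x=(x_g)$. Its coefficients are fixed by $\tau$ and integral over $L[z]$, so they lie in $L[z]$. Hence $\Phi(f)$ is again a polynomial in $s/(t-a)$ with coefficients in $\mathcal O_a[[s]]$, and (4.1) follows as before.

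In step (5), embed $L((z))$ in $\Omega$ by $z\mapsto s/(t-a)$. The $(t-a)$-adic valuation of $D_a$ takes the value $-1$ at $z$, so it induces the normalized valuation of $L(z)$ at $\infty$. The field $N$ of the model $H_a$ is totally ramified there, whence $[D_aN:D_a]=[N:L(z)]$. Thus $\tau$ extends to a $D_a$-automorphism of $D_aN$, and $\tau(f)=g_af$. So each $g_a$, and therefore $G$, preserves $Z$. The rest of (5) and step (6) apply as they stand.
\end{proof}

\end{document}
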